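# Optimal Persistence of Growth Oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the damping of layer-by-layer growth can be postponed by timing deposition and annealing, when no material is removed and diffusion has no downhill bias. Under steady conditions, scaling theory gives a damping time of $R^\delta$ monolayers. Here $R=D/F$ is the ratio of diffusion constant to flux, $\delta=2/3$ for stable dimers, and $\delta\le2$ for any critical nucleus. For a solid-on-solid model with a large critical nucleus on a two-dimensional substrate, we prove that one pulse per monolayer raises the damping time and the layer coherence length to at least $\exp(c\sqrt{R/\ln R})$. We also prove that no schedule and no unbiased hopping rule can keep a film flat up to the size $\exp(C\sqrt R\ln R)$. The largest defect-free film therefore has linear size $\exp(R^{1/2+o(1)})$.

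## 1 Introduction

A crystal that grows layer by layer returns to an almost flat state once per monolayer. The resulting oscillations of the diffracted intensity are used to count layers and to place interfaces. Their lifetime limits the thickness over which such control is possible.

Even on a perfectly oriented substrate without step-edge barriers, the shot noise of the beam eventually puts distant regions out of phase. Kallabis *et al.* [1,2] described this by a damping time $\tilde t$ and a layer coherence length $\tilde\ell$. Their scaling theory builds on Villain's adatom current [3] and is supported by simulations and by a renormalization group calculation [4]. On a two-dimensional substrate it gives

$$F\tilde t\sim\ell^4,\qquad \tilde\ell\sim\ell^2, \tag{1}$$

where $\ell$ is the island distance. For stable dimers and compact islands, $\ell\sim R^{1/6}$ and $F\tilde t\sim R^{2/3}$. A larger critical nucleus increases $\ell$. But the adatom density $\ell^2/R$ cannot exceed one, so Eq. (1) never yields more than about $R^2$ layers. Longer times are predicted for materials with a downhill current [2,5], which we exclude.

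Ref. [1] names the design of annealing schedules as an application of these scales. Modulating the flux or the temperature once per monolayer is known to improve growth [6,7], and so is depositing each monolayer in a single burst [8]. Jacobsen and Sethna [9] argued that such methods cannot keep a surface flat forever, and proposed periodic sputtering instead. To our knowledge, how much can be gained without removing material has remained open.

In this paper we answer this question up to logarithms in the exponent. Call the growth of an $N\times N$ sample *perfect* if at most two levels are exposed at the end of each of its first $N$ monolayers. We prove that, for $N\ge R$ and with probability tending to one as $R\to\infty$, perfect growth is

$$\text{achievable if }\ \ln N\le c\sqrt{R/\ln R},\qquad \text{impossible if }\ \ln N\ge C\sqrt R\,\ln R. \tag{2}$$

The first statement is proved for a model whose lateral binding extends over many neighbors. It implies the same lower bound for $F\tilde t$ and $\tilde\ell$ in an infinite system. The second holds for all schedules and all unbiased hopping rules, including the rule simulated in Ref. [1].

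## 2 Theoretical results

Consider integer heights $h_x$ on a periodic $L\times L$ square lattice, with $h=0$ initially. Atoms arrive as a spatially uniform Poisson process with a prescribed time-dependent flux, which may include instantaneous pulses. We measure time by $\int D\,dt$, so that one monolayer at the mean flux takes the time $R$.

The top atom of column $x$ hops to an adjacent column $y$ at a rate $c_{xy}\in[0,1]$. We call the rule *unbiased* if

$$c_{xy}-c_{yx}=\sigma_x-\sigma_y,\qquad 0\le\sigma_x\le1, \tag{3}$$

for some function $\sigma_x$ of the configuration and of time. This covers all bond-counting models in which the rate depends only on the initial environment of the atom, since then $c_{xy}=\sigma_x$. It implies that a uniformly tilted surface carries no mean current. The heights obey the exact conservation law

$$dh=\Delta\sigma\,dt+dM+d\Omega. \tag{4}$$

Here $\Delta$ is the lattice Laplacian, $\Omega$ counts deposited atoms, and the martingale $M$ is the hopping noise.

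We write $(f,g)=\sum_xf_xg_x$ and use $\langle\cdot\rangle$ for averages over runs. The letters $c,C$ denote positive constants that may change from line to line. For a run of $N$ monolayers we put $\Lambda=\ln(NLR)$, with $N,L,R\ge3$.

Two standard estimates will be needed. The first is the Bernstein–Freedman inequality [10]. A martingale $X$ starting at zero, with jumps at most $\alpha$ and predictable quadratic variation at most $V$, satisfies

$$\Pr(|X|\ge\lambda)\le2\exp\left[-\frac{\lambda^2}{2V+2\alpha\lambda/3}\right]. \tag{5}$$

This includes weighted sums of independent centered Poisson or Bernoulli variables, with $\alpha$ the largest weight. Since all hopping rates are at most one, an integral $\int(f_s,dM)$ with deterministic $f_s$ has

$$\alpha\le2\sup_s\|f_s\|_\infty,\qquad V\le2\int(f_s,-\Delta f_s)\,ds, \tag{6}$$

whatever the surface does.

The second estimate concerns the heat semigroup $P_s=e^{s\Delta}$ and its kernel $p_s$. For $s\ge1$ and lattice derivatives of order $0\le r\le4$,

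$$\|p_s\|_\infty\le C\left(\frac1s+\frac1{L^2}\right),\qquad \sum_y\left(1+\frac{|y|}{\sqrt s}\right)|\nabla^rp_s(y)|\le Cs^{-r/2}. \tag{7}$$

On the infinite lattice, the case $r=1$ follows because $p_s$ is a product of two unimodal kernels, and higher $r$ follow by convolution. Periodization does not increase these sums. We also write $G_S=\int_0^SP_s\,ds$.

The origin of Eq. (2) can be seen heuristically. Suppose that layer $n$ is complete and the surplus atoms form a mobile gas on top of it. Then $\sigma=h-n$, and Eq. (4) becomes an Edwards–Wilkinson equation [11], although no hop is biased. In steady growth this smoothing is canceled later in the cycle, when regions that are ahead nucleate first and draw in atoms. A pulse makes all regions nucleate simultaneously and avoids the cancellation. The coarse-grained height then has a variance of order $(\ln N)/R$. Its largest excursion among $N^3$ points of space and time is of order $(\ln N)/\sqrt R$, which reaches one layer at $\ln N\sim\sqrt R$. The proofs below do not rely on this argument.

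## 3 Model

Let $\mathcal B$ be a set of $z$ lateral displacements. The top atom of column $x$ is *free* ($\sigma_x=1$) if fewer than $m$ of the columns in $x+\mathcal B$ reach its height. Otherwise it is *bound* ($\sigma_x=0$). A free atom hops at unit rate onto each adjacent column whose top atom is bound. Thus $c_{xy}=\sigma_x(1-\sigma_y)$, which satisfies Eq. (3).

With the four nearest neighbors and $m=1$, free atoms are never adjacent, and this is the model of Ref. [1]. We use the *majority rule*

$$\mathcal B=\{-b,\dots,b\}^2\setminus\{0\},\qquad m=z/2,\qquad L>2b,$$

for which a stable island has more than $z/2$ atoms. Hops are still between nearest neighbors. The rule depends neither on time nor on the absolute height.

The schedule is interval deposition [8]. Period $n$ begins at $t_n=(n-1)R$ with a pulse that adds $\omega_n(x)$ atoms to each column, and nothing else is deposited during the period. The $\omega_n(x)$ are independent Poisson variables of mean one, except that the first pulse has mean $1+\rho$, with $\rho=1/16$. A similar initial offset appears in Ref. [9]. The same process describes a constant flux on a cold substrate that is briefly annealed once per monolayer.

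## 4 Damping time

**Theorem 1.** *There is an absolute constant $C_*$ such that the following holds for the model of Sec. 3. Suppose that*

$$z\ge C_*\Lambda\ln\Lambda,\qquad R\ge C_*\Lambda^2\ln\Lambda,\qquad L^2\ge C_*N\Lambda. \tag{8}$$

*Then, with probability at least $1-e^{-\Lambda}$, at the end of every period $n\le N$ all heights equal $n$ or $n+1$, and the coverage of layer $n+1$ is within $0.01$ of $\rho$.*

*Proof.* Put $\tau=C_0\Lambda\ln\Lambda$, $T=100\tau$ and $\theta=C_1T$. We choose $C_0$, then $C_1$, and then $C_*$ sufficiently large. In particular $T\le z\le L^2$ and $T\le R/2$.

*Linear field.* During period $n$ let $\phi=h-n$ and $\varepsilon=\sigma-\phi$. By Eq. (4), $d\phi=\Delta(\phi+\varepsilon)dt+dM$ between pulses, and $\phi$ jumps by $\omega_n-1$ at $t_n$. Hence

$$\phi(t)=\psi(t)+\int_0^t\Delta P_{t-s}\,\varepsilon(s)\,ds, \tag{9}$$

$$\psi(t)=\rho+\sum_{t_n\le t}P_{t-t_n}\big(\omega_n-\langle\omega_n\rangle\big)+\int_0^tP_{t-s}\,dM(s). \tag{10}$$

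*Noise.* Generate the hops from unit-rate Poisson attempts on the $4L^2$ directed bonds. Let $\chi_n$ be the indicator of $\omega_n=0$. Let $Q$ be any of the averaging operators $P_\tau$, $G_\tau/\tau$ and $G_T/T$. By Eq. (7), their kernels are bounded by $\kappa=C(\ln T)/\tau$.

We claim that, with probability at least $1-e^{-\Lambda}$, the following hold at all sites and for all $n\le N$:

- (a) $Q\chi_n\le0.38$ and $P_\tau\omega_n\le2$.
- (b) $|Q\psi(t_n)-\rho|\le0.01$.
- (c) $\big|\int_0^SG_{S-s}\,dM(t_n+s)\big|\le0.01\,S$ for $S=\tau$ and $S=T$.
- (d) $P_\tau\psi\le\rho+0.01$ just before every attempt up to time $NR$.

For (a), note that $\langle\chi_n\rangle\le1/e<0.368$. Equation (5) bounds each failure probability by $2e^{-c/\kappa}$.

For (b) and (d), fix a time and let $f$ be the kernel of $Q$. The pulses in Eq. (10) contribute weights at most $\kappa$ and a variance at most

$$2\kappa+2\sum_{j=1}^N\|p_{jR}\|_\infty\le C\left(\kappa+\frac\Lambda R+\frac N{L^2}\right).$$

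By Eq. (6), the hopping term has $\alpha\le2\kappa$ and $V\le\|f\|_2^2\le\kappa$.

For (c), the kernel $g$ of $G_s$ satisfies $-\Delta g=\delta_0-p_s$. Therefore $(g,-\Delta g)\le g(0)\le C\ln T$, which gives $\alpha\le C\ln T$ and $V\le CS\ln T$.

By the choice of $C_0$ and $C_*$, each of these events fails at a given site and time with probability at most $4e^{-10\Lambda}$. There are at most $9NL^2$ events in (a)–(c). The expected number of violations of (d) is at most $4L^2\cdot NR\cdot L^2\cdot4e^{-10\Lambda}$, because attempts are independent of the past. This proves the claim. The rest of the proof is deterministic and assumes (a)–(d).

*Regular surfaces.* Call the surface *regular* if, in every set $x+\mathcal B$, fewer than half of the sites have $\phi\ge1$ and fewer than half have $\phi<0$. On a regular surface, $\sigma_x=1$ exactly when $\phi_x\ge1$. Then $\varepsilon=v-a$, where $v=\max(-\phi,0)$ counts vacancies and $a=\max(\phi-1,0)$ counts stacked atoms. Hops lead from sites with $\phi\ge1$ to sites with $\phi\le0$, so neither $v$ nor $a$ can increase at any site.

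We show by induction that the surface is regular throughout each period, and that $v=a=0$ from time $t_n+T$ to the end of period $n$.

Assume this for the periods before $n$. Just before pulse $n$ the heights are $n-1$ or $n$. Thus $v\le\chi_n$ and $a\le\omega_n$ after the pulse, and for as long as the surface stays regular. By (a), $P_\tau|\varepsilon|\le3$, so Eq. (7) gives

$$\|\Delta P_r\varepsilon\|_\infty\le3\|\Delta p_{r-\tau}\|_1\le C/r\qquad(r\ge2\tau). \tag{11}$$

The same bound holds in the earlier periods, in each of which $\varepsilon$ vanishes after a time $T$. For $t\ge t_n$, their total contribution to the integral in Eq. (9) is at most

$$\sum_{j<n}\frac{CT}{(n-j)R}\le\frac{CT\Lambda}{R}\le0.01 \tag{12}$$

at every site. With (b), this yields $|Q\phi(t_n)-\rho|\le0.02$.

*Removal of stacks and vacancies.* Suppose that the surface is regular on $[t_n,t_n+T)$, and measure time from $t_n$. As in internal diffusion-limited aggregation [12], we estimate the occupation time $u(S)=\int_0^S\sigma\,ds$. It obeys

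$$\dot u=\phi+\varepsilon=\Delta u+\phi(0)+M-M(0)+\varepsilon,$$

so that

$$u(S)=G_S\phi(0)+\int_0^SG_{S-s}\,dM(s)+\int_0^SP_{S-s}\varepsilon(s)\,ds. \tag{13}$$

Since $\varepsilon\le\chi_n$, we obtain

$$u(\tau)\le(\rho+0.02+0.01+0.38)\,\tau<\tau.$$

A stack surviving until time $\tau$ would have $\sigma_x=1$ throughout, and hence $u_x(\tau)=\tau$. So $a=0$ from time $\tau$ on.

It follows that $\varepsilon\ge-\omega_n$ before time $\tau$ and $\varepsilon\ge0$ afterward. By (a), $P_{T-s}\omega_n\le2$ for $s\le\tau$. Equation (13) now gives

$$u(T)\ge(\rho-0.02-0.01)\,T-2\tau=1.25\,\tau>0.$$

A vacancy surviving until time $T$ would have $u_x(T)=0$. So $v=0$ from time $T$ on, as long as the surface remains regular.

*Persistence of regularity.* Let $\beta$ be the uniform probability distribution on $\mathcal B$. A shift by $y$ changes $\beta$ by at most $C|y|/b$ in the 1-norm. Hence $\|\beta-P_\theta\beta\|_1\le C\sqrt{\theta/z}\le0.01$. For any function $g$ with values in $[0,1]$, the average of $g$ over a set $x+\mathcal B$ is therefore at most $\max P_\theta g+0.01$.

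Apply this first to $g=\chi_n$. At most a fraction $0.39$ of any such set has $\phi<0$ after the pulse, and a hop made from a regular surface cannot increase this fraction.

Next let $g$ be the indicator of $\phi\ge1$, so that $g\le\phi+v\le\phi+\chi_n$. Consider either the instant after the pulse, or the instant before an attempt up to which the surface has been regular. By the previous step, $\varepsilon$ has been nonzero for a time at most $T$ in the current period. By Eq. (11), this period contributes at most $CT/\theta\le0.01$ to $P_\theta(\phi-\psi)$. Together with (a), (b), (d) and Eq. (12),

$$P_\theta g\le(\rho+0.01)+0.01+0.01+0.38=0.4725.$$

At most a fraction $0.4825$ of any set $x+\mathcal B$ thus has $\phi\ge1$, and one hop adds at most $1/z\le0.01$. The surface is therefore regular after the pulse and after every attempt. This completes the induction.

Finally, $\phi$ and $\psi$ have the same spatial mean, which is constant within a period. By (b) it lies within $0.01$ of $\rho$. ∎

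In Ref. [1], $\tilde t$ is the time at which the maxima of the kinematic intensity

$$I=\Big\langle\Big(L^{-2}\sum_x(-1)^{h_x}\Big)^2\Big\rangle$$

fall below $0.05$. On the event of Theorem 1, the normalized sum has modulus at least $0.855$ at the end of each period, so $I\ge0.7$ there. A pulse multiplies the conditional mean of the sum by at most $e^{-2}$, and the conditional variance is at most $L^{-2}$. Immediately afterward, therefore, $I\le e^{-4}+L^{-2}<0.02$. The intensity oscillates between these values for all $N$ periods, and $F\tilde t\ge N$.

## 5 Layer coherence length

We first show that this persistence is not a finite-size effect. Suppose that $z\le R\le N$ and

$$\ln N\le c\min\left\{z/\ln z,\ \sqrt{R/\ln R}\right\}.$$

For small $c$, the conditions (8) hold for all $L$ between $N$ and $N^4$, since then $\Lambda\le6\ln N$.

Now take any larger lattice, possibly infinite, and an $N\times N$ window in it. An attempt reads only heights within distance $b+1$ of its bond, so attempts on at most $Cz$ bonds affect it directly. Consider time-ordered chains of $j$ attempts, each affecting the next, that end in the window before time $NR$. Their expected number is at most $N^2(CzNR)^j/j!$, which is below $N^2e^{-j}$ for $j=\lceil10CzNR\rceil$. Shorter chains span a distance of order at most $z^{3/2}NR\le N^{7/2}$.

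Except with probability $N^2e^{-N}$, the window thus evolves exactly as in a sample of side $N^4$ with the same attempts and pulses. It remains in phase for $N$ layers. The bound $I\ge0.7$ also survives, because $I\ge\langle(-1)^{h_x}\rangle^2$. We conclude that in the thermodynamic limit

$$F\tilde t,\ \tilde\ell\ \ge\ \exp\left(c\min\left\{z/\ln z,\ \sqrt{R/\ln R}\right\}\right), \tag{14}$$

provided $z\le R$ and the right side is at least $R$. Already for $z\simeq(\ln R)^2$ this exceeds every power of $R$. For $\sqrt{R\ln R}\le z\le R$ we obtain the first half of Eq. (2).

The next theorem limits the size of a sample that can be kept in phase by any method within our class.

**Theorem 2.** *For each $A\ge1$ there is a constant $C_A$ with the following property. Take any unbiased hopping rule and any prescribed schedule whose periods last at most $R\ge C_A$ and each deposit at least one monolayer on average. Suppose that*

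$$\ln\min(N,L)\ge C_A\sqrt R\,\ln(R\Lambda).$$

*Then, with probability at least $1-e^{-\Lambda}$, we have $\max h-\min h>A$ at the end of one of the first $N$ periods.*

For $L=N$ and $A=1$, the hypothesis holds whenever $\ln N\ge C\sqrt R\ln R$. This gives the second half of Eq. (2).

*Proof.* We may round $R$ up to an integer. Constants may now depend on $A$.

*An exact identity.* Let $\phi_i$ be the height at the end of period $i$, minus its spatial mean. Up to a spatial constant, Eq. (4) gives

$$\phi_{i+1}-\phi_i=R\Delta\bar\sigma_i+\xi_i.$$

Here $\bar\sigma_i\in[0,1]$ is the integral of $\sigma$ over period $i+1$, divided by $R$. The noise $\xi_i$ is the sum of the centered deposition counts and the increment of $M$ in that period. Define

$$Y_i=P_R\bar\sigma_i+R^{-1}G_R\phi_i.$$

Let $f_0$ sum to zero and put $f_j=P_{jR}f_0$. Since $f_{j+1}-f_j=\Delta G_Rf_j$, summation by parts yields

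$$(f_J,\phi_{i+J})-(f_0,\phi_i)=\sum_{j<J}(R\Delta f_j,Y_{i+j})+\sum_{j<J}(f_{j+1},\xi_{i+j}). \tag{15}$$

If $Y$ were constant, $\phi$ would follow a backward heat equation, which amplifies noise. We show that a bounded $\phi$ forces $Y$ to fluctuate on every scale. We then add these fluctuations across scales, as is done for maxima of log-correlated fields [13].

*Scales.* Put $K=R^3\lceil\Lambda\rceil$ and $n_k=K^k$. Starting from $W_0(\cdot,i)=Y_i$, define

$$W_k(\cdot,i)=\frac1{n_k}\sum_{j=0}^{n_k-1}P_{n_kR}\,W_{k-1}(\cdot,i+j).$$

Fix $k\ge1$ with $4n_{k+1}\le\min(N,L)$, and write $n=n_k$ and $s=nR\le L^2$. Then

$$W_k(\cdot,i)=\sum_l\lambda_lP_{s'}Y_{i+l},$$

where $s\le s'\le2s$ and $\lambda_l$ is a probability distribution on $0\le l<2n$.

In Eq. (15) take $f_0=s\Delta p_{s+s'}(\cdot-x)$ and a horizon of $J=Rn$ periods. Start the identity at $i+l$ and average it with the weights $\lambda_l$. The result is

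$$B(x,i)=E(x,i)-X(x,i), \tag{16}$$

where

$$B=\sum_l\lambda_l\Big[(f_0,\phi_{i+l})+\sum_{j<J}(f_{j+1},\xi_{i+l+j})\Big],\qquad E=\sum_l\lambda_l(f_J,\phi_{i+l+J}),$$

$$X=\sum_{j<J}\sum_y\Gamma_j(y)\,W_k(x+y,i+j),\qquad \Gamma_j=Rs\,\Delta^2p_{s+jR}.$$

*The noise keeps $B$ away from zero.* Condition on the history up to the end of period $i+2n$. The part of $B$ that is still unknown is $\sum_{r\ge2n}(g_r,\xi_{i+r})$. Each $g_r$ is a combination of kernels $s\Delta p_t(\cdot-x)$ with $t\ge rR$, with nonnegative coefficients of sum at most one. By Eq. (7),

$$\|g_r\|_\infty\le C/s,\qquad\|\Delta g_r\|_1\le Cs/(rR)^2.$$

By Eq. (6), the hopping part of the unknown sum has variance at most $C\sum_{r\ge2n}R/(rR)^2\le C/(nR)$.

For $2n\le r<3n$, the coefficients sum to one and all the times satisfy $t\le6s$. Denoting the eigenvalues of $-\Delta$ by $e_q$, Parseval's identity gives

$$\|g_r\|_2^2\ge L^{-2}\sum_qs^2e_q^2\exp(-12se_q)\ge c/s.$$

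The deposition part therefore has variance at least $cn/s=c/R$. It is a sum of independent Poisson variables with weights at most $C/s$, and it is independent of the history. By the Berry–Esseen theorem, its distribution function differs from a Gaussian one by at most $C\sqrt R/s$.

For a small constant $c_0$ and large $R$, the deposition part thus falls into any given interval of length $4c_0/\sqrt R$ with probability at most $1/4$. By Chebyshev's inequality, the hopping part exceeds $c_0/\sqrt R$ in modulus with probability at most $C/n\le1/4$. Hence $|B(x,i)|\ge c_0/\sqrt R$ with conditional probability at least $1/2$.

The value $B(x,i)$ is known by the end of period $i+2n+J$. The tests at $i,i+J,i+2J,\dots$ can therefore be made in succession. By the Azuma–Hoeffding inequality, at least a quarter of $K/R$ such tests succeed, except with probability $e^{-K/(8R)}$. A union bound over the at most $e^{2\Lambda}$ choices of $x$, $i$ and $k$ has total probability below $e^{-\Lambda}$.

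Any interval of $Kn$ periods splits into $J$ such progressions. Outside the exceptional event, we therefore have

$$\frac1{Kn}\sum_{j<Kn}|B(x,i_0+j)|\ge\frac{c_0}{4\sqrt R} \tag{17}$$

for all $x$, all admissible $k$ and all $0\le i_0\le N-4Kn$.

*Adding up the scales.* Suppose that Eq. (17) holds and that $|\phi_i|\le A$ for all $i\le N$. Then $|Y|\le A+1$ and $|E|\le A\|f_J\|_1\le C/R$.

Let $W_k^*$ be the maximum of $W_k(x,i)$ over all $x$ and $0\le i\le N-4n_k$. Put $U=W_k^*-W_k$, which lies in $[0,2A+2]$ on this range. Choose $(x_0,i_0)$ at which $W_{k+1}^*$ is attained, and define the probability weight

$$\pi(x,i)=\frac{p_{Ks}(x-x_0)}{Kn},\qquad i_0\le i<i_0+Kn.$$

By the definition of $W_{k+1}$, we have $\sum\pi U=W_k^*-W_{k+1}^*$.

Each $\Gamma_j$ sums to zero, so $W_k$ can be replaced by $-U$ in $X$. All the times involved lie in the range of $U$. A shift by $(y,j)$ with $j<J$ changes $\pi$ by at most $C|y|/\sqrt{Ks}+2R/K$ in the 1-norm. Moreover, Eq. (7) gives

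$$\sum_{j,y}|\Gamma_j(y)|\le C,\qquad\sum_{j,y}|y|\,|\Gamma_j(y)|\le C\sqrt{Rs}.$$

It follows that

$$\sum\pi|X|\le C\,(W_k^*-W_{k+1}^*)+C\sqrt{R/K}.$$

Since $\sqrt{R/K}\le1/R$, Eqs. (16) and (17) imply

$$\frac{c_0}{4\sqrt R}\le C\,(W_k^*-W_{k+1}^*)+\frac CR.$$

For large $R$, the maximum thus decreases by at least $c/\sqrt R$ from each scale to the next. As $|W_k^*|\le A+1$, there can be at most $C\sqrt R$ admissible values of $k$. But $\ln K\le C\ln(R\Lambda)$, so the hypothesis provides more than this when $C_A$ is large. This contradiction proves the theorem. ∎

## 6 Conclusions and outlook

The power laws (1) can be exceeded by a stretched exponential without sputtering and without a downhill bias. One pulse per monolayer, at the same ratio of mean diffusion constant to mean flux, keeps the majority-rule surface flat for $\exp(c\sqrt{R/\ln R})$ layers. For defect-free growth, the exponent $1/2$ cannot be improved by any schedule or any unbiased rule. This also gives a rigorous and quantitative form to the argument of Ref. [9] that pulsing alone cannot succeed forever.

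The results have three limitations. First, Theorem 1 requires the number of binding neighbors to grow slightly faster than the logarithm of the film thickness. It does not cover stable dimers, and it does not alter the exponent $2/3$ for steady growth. Second, Theorem 2 concerns the first appearance of defects, and the average intensity may decay later. Third, the constants are not optimized, and we have assumed a uniform beam with an exactly calibrated mean dose.

The main open problem is the lower bound for short-range binding. There, misplaced islands appear at a finite density, and a proof would have to show that they heal. Experimentally, the mechanism suggests annealing slightly *after* layer completion, so that a mobile surplus is present everywhere, and measuring how the number of oscillations grows with the annealing time.
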